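\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\C{{\mathbb C}}
\def\Z{{\mathbb Z}}
\def\Q{{\mathbb Q}}
\def\PP{{\mathbb P}}
\def\OO{{\mathcal O}}
\def\EE{{\mathcal E}}
\def\KK{{\mathcal K}}
\def\e{\varepsilon}
\def\phi{\varphi}
\def\pen#1{\langle #1\rangle}

\begin{document}

\title{From periodicity to integrability: the Kontsevich noncommutative birational transformation of $4\times4$ matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $J$ be the matrix inverse followed by the transposed Hadamard inverse, acting on matrices over a noncommutative ring modulo two-sided multiplication by diagonal matrices. Iyudu and Shkarin proved Kontsevich's conjecture that $J$ has period three on $3\times3$ matrices. Kontsevich also predicted that on $4\times4$ matrices $J$ is a nontrivial integrable system.

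We prove this prediction. Over an arbitrary ring we construct a Lax representation for $J^2$. When the entries are complex $d\times d$ matrices, we identify the phase space birationally with a family of Jacobians of curves of genus $(2d-1)^2$, on which $J$ acts by explicit shifts. The Zariski closure of a very general orbit consists of exactly two Jacobians. The same method gives a short proof of the period three theorem, with closed formulas for the diagonal factors.
\end{abstract}

\section{Introduction}

Let $R$ be a unital associative ring. The set $M_n(R)$ carries two partially defined involutions,
$$
J_1(M)=M^{-1}\quad\text{and}\quad J_2(M)_{jk}=(M_{kj})^{-1},
$$
and we study their composition $J=J_2\circ J_1$. Write $M\sim M'$ if $M'=D_1MD_2$ for some invertible diagonal matrices $D_1,D_2$. Both involutions act on equivalence classes, because
\begin{equation}\label{equiv}
J_k(D_1MD_2)=D_2^{-1}J_k(M)D_1^{-1}\qquad(k=1,2).
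\end{equation}

In Section 3 of \cite{K}, Kontsevich makes two predictions about $J$. The first is that $J^3(M)\sim M$ when $n=3$. This is the main theorem of Iyudu and Shkarin \cite{IS}. Kontsevich regards it as a degenerate instance of integrability, and continues with an expectation which we paraphrase as follows.

\medskip
\noindent{\bf Conjecture} (Kontsevich \cite{K}). {\it For $4\times4$ matrices with noncommuting entries, the transformation $J$ is a nontrivial integrable system.}
\medskip

The meaning of integrability is explained in Section 2 of \cite{K}. When the variables are $d\times d$ matrices, the phase space should be fibred in torsors over abelian varieties, and the dynamics should be given by shifts. For $d=1$ Kontsevich observes that the closure of a generic orbit is a union of two elliptic curves.

The commutative case is understood. Korepanov \cite{Ko2} solved it for $n=3$ by a closed formula, and for $n=4$ by an ansatz resting on a determinant identity for theta functions. Bedford and Truong \cite{BT} showed that the degrees of the iterates grow at a rate equal to the largest root of $\lambda^2-(n^2-4n+2)\lambda+1$. This root exceeds $1$ for $n\ge5$, so $n=4$ is the last size for which integrability can be expected. For noncommuting entries we know of no earlier proof of integrability beyond the periodic cases $n\le3$ of \cite{IS}.

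We call $M$ {\it admissible} if every finite composition of $J_1$ and $J_2$ is defined at $M$. Then all the resulting matrices are invertible and have invertible entries. For a $2\times2$ matrix $L=(L_{pq})$ with blocks $L_{pq}\in M_2(R)$, put
\begin{equation}\label{pencil}
L^\sharp=\begin{pmatrix}L_{22}&-L_{12}\\-L_{21}&L_{11}\end{pmatrix},\qquad
L\pen{x,y}=\begin{pmatrix}x_1&x_2\end{pmatrix}\begin{pmatrix}L_{11}&L_{12}\\L_{21}&L_{22}\end{pmatrix}\begin{pmatrix}y_2\\-y_1\end{pmatrix}\in M_2(R),
\end{equation}
where $x_1,x_2,y_1,y_2$ are central. For $G,G'\in GL_2(R)$ we denote by $GLG'$ the matrix with blocks $GL_{pq}G'$, and we write $L\approx GLG'$. Indices that run over $\{1,2,3\}$ are added modulo $3$.

\begin{theorem}\label{main1} Let $R$ be any unital associative ring.

{\rm(a)} Let $n=3$ and $M\in{\rm dom}(J^3)$. Put $A=J(M)$, $Y=J^2(M)$ and
$$
c_{ki}=Y_{i+1,k}^{-1}\bigl(A_{i+1,k+1}A_{i,k+1}^{-1}-A_{i+1,k-1}A_{i,k-1}^{-1}\bigr).
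$$
Then $E_k=c_{ki}M_{ik}$ does not depend on $i$, the elements $E_k$ and $F_i=\sum_kY_{ik}c_{ki}$ are invertible, and
$$
J^{3m}(M)={\rm diag}(F_i)^m\,M\,{\rm diag}(E_k)^{-m}\qquad(m\geq1).
$$

{\rm(b)} Let $n=4$. There is an explicit noncommutative rational map $M\mapsto L(M)\in M_2(M_2(R))$, defined on all admissible matrices, such that $M\sim M'$ implies $L(M)\approx L(M')$, and
$$
L(J_1M)=L(M)^{-1},\qquad L(J_2J_1J_2M)\approx L(M)^\sharp,\qquad L(J^2M)\approx\bigl(L(M)^{-1}\bigr)^\sharp .
$$
If all $2\times2$ submatrices of $M$ and $M'$ are invertible and $L(M)=L(M')$, then $M\sim M'$.
\end{theorem}

The relation $J^3(M)\sim M$ in (a) is the theorem of \cite{IS}, where a conjugating element is also computed in normalized coordinates. The proof given here and the form of the factors are new. Part (b) leads to a Lax equation over $R$, which we write out in Section~\ref{s6}.

Now let $n=4$ and $R=M_d(\C)$. Let ${\mathcal M}_d$ be the space of classes modulo $\sim$, considered birationally. On $\PP^1\times\PP^1$, with coordinates $x=(x_1:x_2)$ and $y=(y_1:y_2)$, consider the six lines
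$$
x_1=0,\quad x_2=0,\quad x_1=x_2,\qquad y_1=0,\quad y_2=0,\quad y_1=y_2 .
$$
Let ${\mathcal P}_d$ be the variety of triples $(C,H,\EE)$, where
\begin{itemize}
\item $C$ is a smooth curve of bidegree $(2d,2d)$ meeting the union of the six lines in $12d$ distinct points;
\item $H$ is a set of $6d$ of these points, $d$ on each line;
\item $\EE$ is an isomorphism class of line bundles of degree $4d^2-2d$ on $C$.
\end{itemize}
We denote by $\overline H$ the other $6d$ points. We regard $H$ and $\overline H$ also as divisors, and we write $\EE(a,b)=\EE\otimes\OO_C(a,b)$. ``Very general'' means outside a countable union of proper closed subsets.

\begin{theorem}\label{main2} For every $d\ge1$ there is a birational isomorphism $\sigma$ from ${\mathcal M}_d$ to ${\mathcal P}_d$, under which the curve of $M$ is $\det L(M)\pen{x,y}=0$ and
$$
J(C,H,\EE)=\bigl(C,\overline H,\EE(1,2)\otimes\OO_C(-H)\bigr),\qquad
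J^2(C,H,\EE)=\bigl(C,H,\EE(-1,1)\bigr).
$$
The Zariski closure of a very general $J$-orbit in ${\mathcal P}_d$ is the disjoint union of two torsors over the Jacobian of $C$, each of dimension $(2d-1)^2$.
\end{theorem}

This proves the conjecture. In particular, the ratios of the coefficients of $\det L(M)\pen{x,y}$ give $4d^2+4d$ independent first integrals of $J$ on a phase space of dimension $8d^2+1$, and every rational first integral is algebraic over them. For $d=1$ we recover Kontsevich's two elliptic curves. Integrability is meant in the sense of \cite{K} throughout; we do not discuss Poisson structures.

Some of our tools are borrowed. The curve and line bundle of a block matrix $L$ are Krichever's vacuum curve and vacuum vectors \cite{Kr}. Up to a constant conjugation, $L^\sharp$ is the block transpose of $L$, and the system generated by inversion and block transposition was integrated by Korepanov \cite{Ko1}. Adding marked boundary points to spectral data is familiar from dimer models \cite{GK}. The new ingredients are the map $M\mapsto L(M)$, which converts Hadamard inversion into an operation on such curves, and the proof that $M$ can be recovered from the spectral data.

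Section~\ref{s2} treats $n=3$. Sections~\ref{s3} and~\ref{s4} construct and invert $L$, and Section~\ref{s5} completes the proofs.

\section{Preliminary facts and the $3\times3$ case}\label{s2}

We regard $R^n$ as the right module of columns, with standard basis $a_1,\dots,a_n$. For a triple $t=(t_1,t_2,t_3)$ in an abelian group, put
$$
(\partial t)_j=t_{j+1}-t_{j-1}.
$$
When the triple is given by a formula in an index $l$, we write $\partial_l(t_l)$ for $\partial t$. The image of $\partial$ consists of the triples with sum zero, and its kernel consists of the constant triples.

Recall that if $N\in M_4(R)$ has inverse $X$ and $X_{44}$ is invertible, then the upper left $3\times3$ corner of $N$ is invertible, with inverse $(X_{ij}-X_{i4}X_{44}^{-1}X_{4j})$. So for an admissible $M\in M_4(R)$, this corner of $J_2(M)$ is invertible.

The case $n=3$ shows the idea behind our construction. Two bases of $R^3$ form two triangles in a projective plane. We look at the nine points where the sides of one triangle meet the sides of the other.

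\begin{proof}[Proof of Theorem~\ref{main1}(a)]
Put $B=A^{-1}$ and $Z=Y^{-1}$, which exist because $M\in{\rm dom}(J^3)$. Then
$$
(M^{-1})_{ki}=A_{ik}^{-1},\qquad Y_{ik}=B_{ki}^{-1},\qquad J^3(M)_{ik}=Z_{ki}^{-1}.
$$
Let $b_1,b_2,b_3$ be the columns of $A$, and let
$$
P_{ik}=\{v\in R^3:\ v_i=0,\ (Bv)_k=0\}.
$$
Expanding $v$ in either basis shows that $P_{ik}$ is freely generated by each of the two vectors
$$
e_{ik}=b_{k+1}A_{i,k+1}^{-1}-b_{k-1}A_{i,k-1}^{-1},\qquad
e'_{ik}=a_{i+1}Y_{i+1,k}-a_{i-1}Y_{i-1,k}.
$$
They therefore differ by an invertible right factor. Comparing their coordinates of index $i+1$ gives $e_{ik}=e'_{ik}c_{ki}$.

Fix $k$, and consider the module of triples $(v_1,v_2,v_3)$ with $v_i\in P_{ik}$ and $\sum_iv_i=0$. We have $\sum_ie'_{ik}s_i=0$ exactly when $s_1=s_2=s_3$. We have $\sum_ie_{ik}t_i=0$ exactly when $(M^{-1}t)_j=0$ for both $j\ne k$, that is, when $t$ is a right multiple of the $k$th column of $M$. So this module is freely generated by $(e'_{ik})_i$, and also by $(e_{ik}M_{ik})_i$. Hence $c_{ki}M_{ik}=E_k$ is invertible and independent of $i$.

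Now fix $i$, and consider the triples with $v_k\in P_{ik}$ and $\sum_kv_k=0$. By the same argument with the bases exchanged, they are freely generated by $(e_{ik})_k$, and also by $(e'_{ik}Z_{ki})_k$. Hence $c_{ki}=Z_{ki}F_i$, with $F_i$ invertible and independent of $k$. Since $YZ=I$, we get $F_i=\sum_kY_{ik}c_{ki}$. Thus
$$
J^3(M)_{ik}=Z_{ki}^{-1}=F_ic_{ki}^{-1}=F_iM_{ik}E_k^{-1}.
$$
The formula for $J^{3m}$ follows from (\ref{equiv}) by induction.
\end{proof}

\section{The transformation $J$ on block matrices: definition of $L$}\label{s3}

From now on $n=4$. We keep the nine intersections of the previous section, and treat the fourth coordinates in the two bases as an input and an output. A $3\times3$ array is {\it balanced} if all its row sums and column sums are zero. It is then determined by its upper left $2\times2$ corner, which is arbitrary.

\medskip
\noindent{\bf Definition.} An {\it $M$-array} is a balanced array of vectors $v_{ij}\in R^4$, $1\le i,j\le3$, such that
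$$
(v_{ij})_i=0\quad\text{and}\quad(M^{-1}v_{ij})_j=0.
$$
Its {\it input} and {\it output} are the balanced arrays $\beta_{ij}=(M^{-1}v_{ij})_4$ and $\alpha_{ij}=(v_{ij})_4$.

\begin{lemma}\label{array} Let $M$ be admissible. Every balanced array $\beta$ is the input of exactly one $M$-array. This array is given by
\begin{equation}\label{vf}
M^{-1}v_{ij}=a_{j-1}f_{i,j-1}-a_{j+1}f_{i,j+1}+a_4\beta_{ij},
\end{equation}
where $(f_{il})_{i,l\le3}$ is the unique solution of
\begin{equation}\label{sys}
\sum_{i=1}^3f_{il}=0\quad(l\le3),\qquad \partial_l(M_{il}f_{il})=(M_{i4}\beta_{ij})_j\quad(i\le3).
\end{equation}
Its output is
\begin{equation}\label{out}
(\alpha_{ij})_j=(M_{44}\beta_{ij})_j-\partial_l(M_{4l}f_{il}).
\end{equation}
\end{lemma}

\begin{proof} For $l\le3$, the coordinate $(M^{-1}v_{ij})_l$ vanishes at $j=l$ and has sum zero over $j$. This forces the form (\ref{vf}). The two conditions in (\ref{sys}) say that the column sums vanish and that $(v_{ij})_i=0$. Formula (\ref{out}) is the fourth coordinate of $v_{ij}$.

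Put $(h_{i1},h_{i2},h_{i3})=M_{i4}(-\beta_{i2},\beta_{i1},0)$. The second condition in (\ref{sys}) says that $M_{il}f_{il}=h_{il}-t_i$ for some $t_i$. The first then becomes
$$
\sum_{i=1}^3M_{il}^{-1}t_i=\sum_{i=1}^3M_{il}^{-1}h_{il}\qquad(l\le3).
$$
The matrix of this system is the corner of $J_2(M)$, which is invertible.
\end{proof}

\noindent{\bf Definition.} The matrix $L(M)\in M_4(R)=M_2(M_2(R))$ is the matrix that takes input to output:
\begin{equation}\label{defL}
(\alpha_{11},\alpha_{12},\alpha_{21},\alpha_{22})^t=L(M)\,(\beta_{11},\beta_{21},\beta_{12},\beta_{22})^t .
\end{equation}
Note that the two sides are ordered differently. The proof of Lemma~\ref{array} computes $L(M)$ by inverting entries of $M$ and a single $3\times3$ matrix.

\begin{lemma}\label{basic} For admissible $M$ and invertible diagonal $D_1,D_2$,
$$
L(D_1MD_2)=(D_1)_{44}\,L(M)\,(D_2)_{44}\quad\text{and}\quad L(M^{-1})=L(M)^{-1}.
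$$
\end{lemma}

\begin{proof} If $v$ is an $M$-array, then $D_1v$ is a $D_1MD_2$-array with input $(D_2)_{44}^{-1}\beta$ and output $(D_1)_{44}\alpha$. Also, $v'_{ji}=M^{-1}v_{ij}$ is an $M^{-1}$-array with input $\beta'_{ji}=\alpha_{ij}$ and output $\alpha'_{ji}=\beta_{ij}$. Now apply (\ref{defL}).
\end{proof}

The pencil (\ref{pencil}) has a simple meaning in terms of arrays. Extend $x$ and $y$ to triples by $x_3=y_3=0$, and identify $R^2$ with the triples of sum zero through their first two coordinates. Since $\partial y=(y_2,-y_1,y_1-y_2)$, formula (\ref{defL}) gives
\begin{equation}\label{meaning}
L(M)\pen{x,y}\,\xi=\Bigl(\sum_{i=1}^3x_i\alpha_{ij}\Bigr)_j\quad\text{for the input}\quad\beta_{ij}=\xi_i\,(\partial y)_j .
\end{equation}
The right-hand side does not change if a constant triple is added to $x$ or to $y$.

\section{The inverse of $L$}\label{s4}

\begin{proposition}\label{recon} Let $M$ and $M'$ be admissible, with all $2\times2$ submatrices invertible. If $L(M)=L(M')$, then $M'=D_1MD_2$ for some invertible diagonal matrices with $(D_1)_{44}=(D_2)_{44}=1$.
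\end{proposition}

\begin{proof} Such diagonal matrices do not change $L$. So we may assume that $M_{i4}=M_{4i}=1$ for $i\le3$, and likewise for $M'$. We show that $L(M)$ then determines $M$.

Put $m=M_{44}$ and $\rho_{il}=m-M_{il}^{-1}$ for $i,l\le3$. By the hypothesis on submatrices, the difference of two elements $\rho_{il}$ from the same row or the same column is invertible. Write $g_{il}=M_{il}f_{il}$. By Lemma~\ref{array}, the input-output pairs are exactly the pairs
\begin{equation}\label{graph}
(\beta_{ij})_j=\partial_l(g_{il}),\qquad(\alpha_{ij})_j=\partial_l(\rho_{il}g_{il}),
\end{equation}
where $g$ is such that, for some $s\in R$,
\begin{equation}\label{graph2}
\sum_ig_{il}=s\quad\text{and}\quad\sum_i\rho_{il}g_{il}=ms\qquad\text{for all }l\le3 .
\end{equation}
In each column, (\ref{graph2}) has a unique solution once $s$ and one of the three entries are prescribed.

Suppose that the $k$th columns of $\alpha$ and $\beta$ vanish. Then $g_{i,k+1}=g_{i,k-1}$ and $\rho_{i,k+1}g_{i,k+1}=\rho_{i,k-1}g_{i,k-1}$, so $g_{i,k\pm1}=0$. Consequently
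$$
\beta_{i,k-1}=g_{ik}\quad\text{and}\quad\alpha_{i,k-1}=\rho_{ik}\beta_{i,k-1}.
$$
For a given $i$, taking $s=0$, $g_{ik}=1$ and the other two columns of $g$ equal to zero gives such a pair with $\beta_{i,k-1}=1$. Hence $L(M)$ determines every $\rho_{ik}$.

Once $\rho$ is known, (\ref{graph}) determines $g$ from $(\alpha,\beta)$. Indeed, $\beta=0$ gives $g_{il}=t_i$, and then $\alpha=0$ gives $t_i=0$. There is a pair with $s=1$, and for it (\ref{graph2}) yields $m$. Finally, $M_{il}=(m-\rho_{il})^{-1}$.
\end{proof}

\section{Proof of the main results}\label{s5}

\subsection{A commutator formula and the proof of Theorem~\ref{main1}(b)}

The pencil of $M$ can be expressed through $N=J_2(M)$ in a way that is visibly unchanged when $N$ is inverted. For admissible $N$ define
$$
\Pi_N=\{u\in R^4:\ u_4=0,\ (Nu)_4=0\},\qquad \Pi'_N=R^4/(a_4R+N^{-1}a_4R).
$$
Let $x,y\in\Z^2$, and put ${\sf X}={\rm diag}(x_1,x_2,0,0)$ and ${\sf Y}={\rm diag}(y_1,y_2,0,0)$. Since $N_{44}$ and $(N^{-1})_{44}$ are invertible, for each $u\in\Pi_N$ there are unique vectors
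$$
p\in{\sf X}u+a_4R\ \text{ with }(Np)_4=0,\qquad q\in N^{-1}{\sf Y}Nu+N^{-1}a_4R\ \text{ with }q_4=0.
$$
Define $\Lambda_N(x,y):\Pi_N\to\Pi'_N$ by
$$
\Lambda_N(x,y)u={\sf X}q-N^{-1}{\sf Y}Np .
$$
This is a compression of the commutator of ${\sf X}$ and $N^{-1}{\sf Y}N$.

The matrix $N$ induces isomorphisms $\Pi_N\to\Pi_{N^{-1}}$ and $\Pi'_N\to\Pi'_{N^{-1}}$. If $(N,x,y,u)$ is replaced by $(N^{-1},y,x,Nu)$, then $(p,q)$ is replaced by $(Nq,Np)$. Hence
\begin{equation}\label{anti}
\Lambda_{N^{-1}}(y,x)\,N=-N\,\Lambda_N(x,y).
\end{equation}
The formulas
$$
\iota_N(u)=(N_{4i}u_i)_{i\le3},\qquad \kappa_N(z)=\partial_l\bigl(N_{l4}^{-1}(Nz)_l\bigr)
$$
define isomorphisms from $\Pi_N$ and $\Pi'_N$, respectively, onto the module $R^2$ of triples with sum zero. For $\kappa_N$, observe that $\kappa_N(z)=0$ exactly when $N(z-a_4t)\in a_4R$ for some $t\in R$.

\begin{lemma}\label{comm} If $M$ is admissible and $N=J_2(M)$, then
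$$
L(M)\pen{x,y}=\kappa_N\,\Lambda_N(x,y)\,\iota_N^{-1}.
$$
\end{lemma}

\begin{proof} Let $u\in\Pi_N$ and $\xi=\iota_N(u)$, so that $M_{i4}\xi_i=u_i$. We claim that for the input $\beta_{ij}=\xi_i(\partial y)_j$, the solution of (\ref{sys}) is
$$
f_{il}=N_{li}(y_lu_i-q_i).
$$
The second condition in (\ref{sys}) is immediate. For the first, $u_4=q_4=0$ gives $\sum_if_{il}=y_l(Nu)_l-(Nq)_l$, which vanishes for $l\le3$ by the definition of $q$.

Next,
$$
\sum_ix_i\xi_i=(N{\sf X}u)_4,\qquad\sum_ix_if_{il}=y_l(N{\sf X}u)_l-(N{\sf X}q)_l .
$$
Since $p={\sf X}u-a_4M_{44}(N{\sf X}u)_4$, we also have
$$
M_{4l}(Np)_l=M_{4l}(N{\sf X}u)_l-M_{44}(N{\sf X}u)_4 .
$$
Substituting into (\ref{out}) and (\ref{meaning}), we obtain
\begin{align*}
L(M)\pen{x,y}\xi&=\partial_l\bigl(y_lM_{44}(N{\sf X}u)_4-y_lM_{4l}(N{\sf X}u)_l+M_{4l}(N{\sf X}q)_l\bigr)\\
&=\partial_l\bigl(M_{4l}(N{\sf X}q-{\sf Y}Np)_l\bigr)=\kappa_N\bigl(\Lambda_N(x,y)u\bigr).\qedhere
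\end{align*}
\end{proof}

Let $M'=J_2J_1J_2M$, so that $J_2(M')=N^{-1}$. Apply Lemma~\ref{comm} to $M$ and to $M'$, and use (\ref{anti}). This gives
$$
L(M')\pen{y,x}=-G\,L(M)\pen{x,y}\,G',\qquad G=\kappa_{N^{-1}}N\kappa_N^{-1},\quad G'=\iota_NN^{-1}\iota_{N^{-1}}^{-1}.
$$
The matrices $G,G'\in GL_2(R)$ do not depend on $x$ and $y$. By (\ref{pencil}), $L^\sharp\pen{y,x}=-L\pen{x,y}$ for every $L$. Letting $x$ and $y$ run through the standard basis of $\Z^2$, we get $L(M')=GL(M)^\sharp G'$.

Replacing $M$ by $M^{-1}$ gives the formula for $L(J^2M)$. Lemma~\ref{basic} and Proposition~\ref{recon} supply the remaining assertions of Theorem~\ref{main1}(b).\qed

\subsection{The spectral curve}

For the rest of Section~\ref{s5}, $R=M_d(\C)$. A matrix is {\it general} if it lies in a dense Zariski open set, invariant under $\sim$, which we shall shrink finitely many times. Since $J_1$ and $J_2$ are birational, any property of general matrices may also be assumed for $M^{-1}$, $J_2M$ and finitely many further images of $M$. Sections~\ref{s3} and~\ref{s4} use only finitely many inversions, so they apply to general $M$. They also apply to arrays with values in $\C^d$.

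We regard $x$ and $y$ as nonzero elements of $\C^3/\C(1,1,1)$. Let $\e_1,\e_2,\e_3$ be the classes of the standard basis vectors. The six lines are then $x=\e_r$ and $y=\e_r$, or equivalently $(\partial x)_r=0$ and $(\partial y)_r=0$.

Let $C(M)$ be the curve $\det L(M)\pen{x,y}=0$, and let $\tau(x,y)=(y,x)$. Consider the following spaces of quadruples $t=(t_1,\dots,t_4)$ of vectors in $\C^d$:
$$
U_x=\Bigl\{t:\ \sum_{i=1}^3t_i=0,\ \ t_4=\sum_{i=1}^3x_it_i\Bigr\},\qquad
W_y=\bigl\{t:\ \partial(t_1,t_2,t_3)=(\partial y)\,t_4\bigr\}.
$$
Let $K(M;x,y)$ be the space of $4\times4$ arrays $f$ of vectors in $\C^d$ such that
\begin{equation}\label{lin}
(f_{il})_i\in U_x\ \text{ for every }l\le4,\qquad (M_{il}f_{il})_l\in W_y\ \text{ for every }i\le4 .
\end{equation}

\begin{lemma}\label{kernels} Let $M$ be general.
\begin{itemize}
\item[\rm(a)] The map $f\mapsto\xi=(f_{14},f_{24},f_{34})$ identifies $K(M;x,y)$ with $\ker L(M)\pen{x,y}$.
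\item[\rm(b)] The $M$-arrays with $\beta_{ij}=\xi_i(\partial y)_j$ and $\alpha_{ij}=(\partial x)_i\eta_j$ define an isomorphism $\xi\mapsto\eta$ from $\ker L(M)\pen{x,y}$ to $\ker L(M^{-1})\pen{y,x}$.
\item[\rm(c)] Put $c_i(x)=(\partial x)_i$ for $i\le3$, and $c_4(x)=-c_1(x)c_2(x)c_3(x)$. Off the six lines, the formula
$$
f'_{li}=c_l(y)\,c_i(x)^{-1}M_{il}f_{il}
$$
defines an isomorphism from $K(M;x,y)$ to $K(J_2M;y,x)$.
\end{itemize}
\end{lemma}

\begin{proof} (a) Put $f_{i4}=\xi_i$ for $i\le3$. The conditions (\ref{lin}) on the columns and on the first three rows amount to (\ref{sys}) for $\beta_{ij}=\xi_i(\partial y)_j$, together with $f_{4l}=\sum_ix_if_{il}$. So every triple $\xi$ with sum zero has exactly one extension satisfying them. By (\ref{out}) and (\ref{meaning}), the condition on the fourth row is $L(M)\pen{x,y}\xi=0$.

(b) A balanced array $\alpha$ satisfies $\sum_ix_i\alpha_{ij}=0$ for all $j$ exactly when $\alpha_{ij}=(\partial x)_i\eta_j$ for a triple $\eta$ with sum zero, and $\eta$ is then unique. So by (\ref{meaning}), the arrays in (b) correspond bijectively to $\ker L(M)\pen{x,y}$. Passing to $M^{-1}$-arrays as in Lemma~\ref{basic} exchanges $(\xi,x)$ with $(\eta,y)$.

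(c) An element of $W_x$ has the form $t_i=x_it_4-w$ for $i\le3$. We have
$$
\sum_{i\le3}c_i(x)=\sum_{i\le3}c_i(x)x_i=0,\qquad\sum_{i\le3}c_i(x)x_i^2=c_4(x).
$$
Hence, if $x\ne\e_1,\e_2,\e_3$, a comparison of dimensions gives
\begin{equation}\label{gale}
{\rm diag}(c_1(x),\dots,c_4(x))\,W_x=U_x .
\end{equation}
(This is the classical self-association of four points on a line \cite{DO}.) By (\ref{gale}), the conditions (\ref{lin}) are equivalent to $(f'_{li})_l\in U_y$ and $(M_{il}^{-1}f'_{li})_i\in W_x$. These define $K(J_2M;y,x)$.
\end{proof}

\subsection{The marked points}

For a two-element set $I\subset\{1,2,3,4\}$, let $D_I(M)\subset\PP^1$ be the set of $y$ for which the square linear system
\begin{equation}\label{DI}
(M_{il}\phi_l)_l\in W_y\qquad(i\in I)
\end{equation}
has a nonzero solution $\phi\in(\C^d)^4$. Only the coefficients of $\phi_4$ involve $y$, and they are linear in $y$. So the determinant of (\ref{DI}) is a binary form of degree $d$.

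For $d=1$ and $I=\{i,i'\}$, its zero is the point $y$ at which $(y_1,y_2,y_3,\infty)$ has the same cross-ratio as the four numbers $M_{il}/M_{i'l}$. If the entries of $M$ are diagonal matrices, then (\ref{DI}) splits into $d$ such scalar systems. This example shows that the following open conditions hold for general $M$:
\begin{quote}
each $D_I(M)$ consists of $d$ points, none of which is $\e_1$, $\e_2$ or $\e_3$, and the sets attached to complementary pairs $I$ are disjoint.
\end{quote}
Write $\hat r=\{r+1,r-1\}\subset\{1,2,3\}$.

\begin{lemma}\label{half} Let $M$ be general and $r\le3$.
\begin{itemize}
\item[\rm(a)] The curve $C(M)$ meets the line $x=\e_r$ exactly in the $2d$ points of $D_{\hat r}(M)\cup D_{\{r,4\}}(M)$. At these points the kernels of the pencil are linearly independent lines. For $y\in D_{\hat r}(M)$, rows $r$ and $4$ of every $f\in K(M;\e_r,y)$ vanish.
\item[\rm(b)] For $x\in D_{\hat r}(M^{-1})$, columns $r+1$ and $r-1$ of every $f\in K(M;x,\e_r)$ vanish.
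\item[\rm(c)] $D_{\hat r}(M^{-1})=D_{\{r,4\}}(J_2M)$.
\end{itemize}
\end{lemma}

\begin{proof} (a) For $x=\e_r$, the columns of $f$ lie in $U_x$ exactly when
$$
f_{rl}=f_{4l}=\phi_l,\qquad f_{r+1,l}=\psi_l,\qquad f_{r-1,l}=-\phi_l-\psi_l
$$
for some $\phi,\psi$. The conditions on rows $r$ and $4$ form the system (\ref{DI}) for $\phi$ with $I=\{r,4\}$. Given $\phi$, the conditions on the other two rows form an inhomogeneous version of (\ref{DI}) for $\psi$ with $I=\hat r$.

So a nonzero solution exists precisely for $y\in D_{\hat r}(M)\cup D_{\{r,4\}}(M)$, and $\phi=0$ when $y\in D_{\hat r}(M)$. On this line the pencil is a linear pencil of size $2d$ whose determinant has $2d$ distinct zeros. Its kernels are therefore independent lines, being eigenspaces of a matrix with simple spectrum.

(b) Pass from $f$ to a solution for $M^{-1}$ by Lemma~\ref{kernels}(a),(b). By part (a), row $r$ of that solution vanishes. By (\ref{vf}), so does row $r$ of its $M^{-1}$-array. Thus the $M$-array of $f$ has $v_{ir}=0$ for all $i$, and (\ref{vf}) gives $f_{i,r\pm1}=0$ for $i\le3$. The definition of $U_x$ then gives $f_{4,r\pm1}=0$.

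(c) Take a nonzero $f$ as in (b). It exists by part (a) for $M^{-1}$ and Lemma~\ref{kernels}(b). The row conditions in (\ref{lin}) reduce to $M_{ir}f_{ir}=M_{i4}f_{i4}$. Call this vector $\gamma_i$; then $\gamma\ne0$. The column conditions say that $(M_{il}^{-1}\gamma_i)_i\in U_x$ for $l\in\{r,4\}$. By (\ref{gale}), $\phi_i=c_i(x)^{-1}\gamma_i$ solves (\ref{DI}) for the matrix $J_2M$, the pair $\{r,4\}$ and the point $x$. So $D_{\hat r}(M^{-1})\subseteq D_{\{r,4\}}(J_2M)$, and both sets have $d$ elements.
\end{proof}

By Lemma~\ref{kernels}(b), $C(M^{-1})=\tau C(M)$. Hence $C(M)$ meets the six lines in $12d$ distinct points, and we mark half of them by
\begin{equation}\label{defH}
H(M)=\bigcup_{r=1}^3\Bigl(\{\e_r\}\times D_{\hat r}(M)\Bigr)\ \cup\ \bigcup_{r=1}^3\Bigl(D_{\hat r}(M^{-1})\times\{\e_r\}\Bigr).
\end{equation}

\begin{lemma}\label{rigid} Let $M$ and $M'$ be general. Suppose that $L(M')=GL(M)G'$ with $G,G'\in GL_{2d}(\C)$, and that $H(M')=H(M)$. Then $G={\rm diag}(g,g)$ and $G'={\rm diag}(g',g')$ for some $g,g'\in GL_d(\C)$. Moreover, $M'=D_1MD_2$ for invertible diagonal matrices with $(D_1)_{44}=g$ and $(D_2)_{44}=g'$.
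\end{lemma}

\begin{proof} By Lemma~\ref{half}(a), the kernels of $L(M)\pen{\e_r,y}$ at the $d$ points $y\in D_{\hat r}(M)$ span the $d$-dimensional subspace $\xi_r=0$ of $\C^{2d}$. The same is true for $M'$, at the same points. Since $G'$ maps kernels to kernels, it preserves the three subspaces $\xi_1=0$, $\xi_2=0$ and $\xi_1+\xi_2=0$. Hence $G'={\rm diag}(g',g')$.

The same argument applied to $L(M'^{-1})=G'^{-1}L(M^{-1})G^{-1}$ shows that $G={\rm diag}(g,g)$. Now $L(M')=L(gMg')$ by Lemma~\ref{basic}, and Proposition~\ref{recon} applies.
\end{proof}

\subsection{The spectral transform is birational}

Let ${\mathcal N}\cong\C^{9d^2}$ be the space of matrices whose last row and last column consist of identity matrices. Every general matrix is equivalent to one in $\mathcal N$. If $M$ and $D_1MD_2$ both lie in $\mathcal N$, then $D_1=D_2^{-1}=gI$ for some $g\in GL_d(\C)$. So ${\mathcal M}_d$ is the rational quotient of $\mathcal N$ by simultaneous conjugation.

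\begin{lemma}\label{smooth} For general $M$ the curve $C(M)$ is smooth, and the pencil has corank one at each of its points.
\end{lemma}

\begin{proof} Consider the map $(G,G',M)\mapsto GL(M)G'$, where $G,G'\in GL_{2d}(\C)$ and $M\in\mathcal N$ is general. Its source has dimension $17d^2$. The curve is constant on a fibre, so $H(M)$ takes finitely many values there. By Lemma~\ref{rigid}, the part of a fibre on which $H(M)$ is fixed is parametrized by a subset of $GL_d(\C)$. The image therefore has dimension at least $16d^2$, and so it is dense in $M_{4d}(\C)$.

It remains to prove the assertion for a general $L\in M_{4d}(\C)$. For each $(x,y)$, the map $L\mapsto L\pen{x,y}$ is linear and surjective. Matrices of corank at least two have codimension four, and the determinant hypersurface is smooth away from them. So a general $L$ has corank at most one on all of $\PP^1\times\PP^1$, and its curve is smooth by generic smoothness.
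\end{proof}

The kernels of $L(M)\pen{x,y}$ thus form a line subbundle $\KK(M)\subset\OO_C^{2d}$ on $C=C(M)$. Its dual $\EE(M)$ is the cokernel of the transposed pencil:
\begin{equation}\label{res}
0\to\OO(-1,-1)^{2d}\to\OO^{2d}\to\EE(M)\to0 .
\end{equation}
The curve $C$ has genus $(2d-1)^2$, and (\ref{res}) gives $\chi(\EE(M))=2d$. Hence $\deg\EE(M)=4d^2-2d$. We define
$$
\sigma(M)=\bigl(C(M),H(M),\EE(M)\bigr)\in{\mathcal P}_d .
$$
This is a rational map, and it is constant on classes modulo $\sim$.

\begin{proposition}\label{birat} The map $\sigma$ is a birational isomorphism from ${\mathcal M}_d$ to ${\mathcal P}_d$.
\end{proposition}

\begin{proof} The bundle $\OO(-1,-1)$ has no cohomology, so the surjection in (\ref{res}) is the evaluation map of $H^0(\EE(M))$. An isomorphism $\EE(M)\cong\EE(M')$ therefore lifts to an isomorphism of the resolutions (\ref{res}). This is given by constant matrices, so $L(M)\approx L(M')$.

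By Lemma~\ref{rigid}, general matrices with the same image under $\sigma$ are equivalent. So $\sigma$ maps ${\mathcal M}_d$ birationally onto the closure of its image. Conjugation orbits in $\mathcal N$ have dimension at most $d^2-1$, so this image has dimension at least $8d^2+1$. On the other hand,
$$
\dim{\mathcal P}_d=\bigl((2d+1)^2-1\bigr)+(2d-1)^2=8d^2+1 .
$$

It remains to show that ${\mathcal P}_d$ is irreducible. For this it suffices that the monodromy group of the $12d$ points is the full product $S_{2d}^{\,6}$. Restricting forms of bidegree $(2d,2d)$ to one of the six lines is a linear surjection onto binary forms of degree $2d$. So the monodromy group maps onto each factor, and the curves tangent to a given line form an irreducible hypersurface. These six hypersurfaces are distinct, since the restrictions to two lines are independent apart from their value at a common point. A small loop around a general point of one hypersurface gives a transposition in the corresponding factor and the identity in the others. The conjugates of these transpositions generate $S_{2d}^{\,6}$.
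\end{proof}

\subsection{The action of $J_1$ and $J_2$}

The exchange $\tau$ of the two coordinates acts on ${\mathcal P}_d$.

\begin{proposition}\label{action} Let $M$ be general and $\sigma(M)=(C,H,\EE)$. Then
$$
\sigma(J_1M)=\tau\bigl(C,H,\EE(-1,1)\bigr),\qquad
\sigma(J_2M)=\tau\bigl(C,\overline H,\EE(1,2)\otimes\OO_C(-H)\bigr).
$$
\end{proposition}

\begin{proof} For $J_1$, the statements about the curve and the marked points follow from Lemma~\ref{kernels}(b) and (\ref{defH}). Put $\KK=\KK(M)$ and $\KK_1=\tau^*\KK(M^{-1})$. The constant matrix $L(M)$ takes the input $\xi_i(\partial y)_j$ to the output $(\partial x)_i\eta_j$. It therefore induces an isomorphism $\KK(0,-1)\cong\KK_1(-1,0)$. Dualizing gives $\KK_1^{-1}=\EE(-1,1)$.

For $J_2$, Lemma~\ref{kernels}(c) shows that $\tau C(J_2M)$ and $C$ agree off the six lines. Neither curve contains one of these lines, so they coincide. Lemma~\ref{half}(c), applied to $M$ and to $J_2M$, gives
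$$
D_{\{r,4\}}(J_2M)=D_{\hat r}(M^{-1}),\qquad D_{\hat r}\bigl((J_2M)^{-1}\bigr)=D_{\{r,4\}}(M).
$$
By Lemma~\ref{half}(a) and (\ref{defH}), this means that $\tau H(J_2M)=\overline H$.

Put $\KK_2=\tau^*\KK(J_2M)$. For $\xi\in\KK$, let $f$ be the corresponding solution of (\ref{lin}). By (\ref{sys}), the vectors $f_{il}$ with $i,l\le3$ depend linearly on $\xi$ and on $y$. Hence $f_{4l}=\sum_ix_if_{il}$ has bidegree $(1,1)$ in $(x,y)$ for $l\le3$, and
\begin{equation}\label{hecke}
\xi\ \longmapsto\ \bigl((\partial y)_l\,M_{4l}f_{4l}\bigr)_{l\le3}
\end{equation}
has bidegree $(1,2)$.

Off the six lines, the right-hand side of (\ref{hecke}) is $c_4(x)(f'_{14},f'_{24},f'_{34})$, in the notation of Lemma~\ref{kernels}(c). For $\xi\ne0$ this is a nonzero vector of $\KK_2$. So (\ref{hecke}) defines a nonzero morphism $\KK\to\KK_2(1,2)$ on $C$. As $\KK$ and $\KK_2$ have the same degree, its zero divisor has degree $\deg\OO_C(1,2)=6d$.

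The morphism vanishes at every point of $H$. At the marked points on $x=\e_r$, all $f_{4l}$ vanish by Lemma~\ref{half}(a). At the marked points on $y=\e_r$, we have $(\partial y)_r=0$, and $f_{4,r\pm1}=0$ by Lemma~\ref{half}(b). Since $H$ has $6d$ points, it is the whole zero divisor. Thus $\KK_2(1,2)\cong\KK\otimes\OO_C(H)$, and dualizing completes the proof.
\end{proof}

\subsection{Proof of Theorem~\ref{main2}}

Birationality is Proposition~\ref{birat}. Compose the two formulas of Proposition~\ref{action}, noting that $\tau$ exchanges bidegrees. We get
$$
\sigma(JM)=\bigl(C,\overline H,\EE(-1,1)(2,1)\otimes\OO_C(-H)\bigr)=\bigl(C,\overline H,\EE(1,2)\otimes\OO_C(-H)\bigr).
$$
The divisor $H+\overline H$ is cut out by the six lines, so $\OO_C(H+\overline H)=\OO_C(3,3)$. Applying $J$ twice therefore tensors $\EE$ by $\OO_C(-1,1)$, in agreement with Theorem~\ref{main1}(b).

The even iterates of $(C,H,\EE)$ lie over $(C,H)$, and the odd iterates lie over $(C,\overline H)$. So the statement about orbit closures follows from the next lemma.

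\begin{lemma}\label{dense} For a very general curve $C$ of bidegree $(2d,2d)$, the class of $\OO_C(-1,1)$ generates a Zariski dense subgroup of the Jacobian of $C$.
\end{lemma}

\begin{proof} First let $C$ be the generic curve, over the function field of the linear system. We show that the class has infinite order.

Suppose that $\OO_C(m,-m)$ is trivial for some $m>0$. By semicontinuity, $\OO(m,-m)$ then has a nonzero section on every curve of the linear system. Take the reduced curve with components
$$
\Gamma_k=\{y_1x_2=2^kx_1y_2\},\qquad 0\le k<2d .
$$
All of them pass through the points $P=((1:0),(1:0))$ and $Q=((0:1),(0:1))$. On $\Gamma_k$ the bundle is trivial, and it is generated by the section
$$
(x_1/y_1)^m=2^{-km}(x_2/y_2)^m .
$$
A section on the whole curve restricts to a multiple of this generator on each $\Gamma_k$, with some coefficient $\lambda_k\in\C$. Its value at $P$ gives $\lambda_k=\lambda_0$, and its value at $Q$ gives $2^{-km}\lambda_k=\lambda_0$. So all $\lambda_k$ vanish, a contradiction.

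The identity component of the closure of the subgroup is thus a nonzero abelian subvariety, defined over the function field. It gives a nonzero monodromy invariant subspace in the first rational cohomology of a smooth member of the linear system. By Lefschetz's theorem \cite[Section 3.2.3]{V}, the monodromy of the smooth hyperplane sections of a smooth projective variety acts irreducibly on their vanishing cohomology. Here $\OO(2d,2d)$ is very ample, and the vanishing cohomology is all of $H^1$ because $H^3(\PP^1\times\PP^1,\Q)=0$. Hence the subvariety is the whole Jacobian.

Finally, the family is defined over $\Q$, and Zariski density is unaffected by extension of the ground field. So the conclusion holds for every $C$ whose coefficient ratios are algebraically independent over $\Q$.
\end{proof}

This completes the proof of Theorem~\ref{main2}.\qed

\section{An explicit Lax equation}\label{s6}

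We return to an arbitrary ring $R$. Let $t$ be a central variable. If the block $L_{22}$ of $L=L(M)$ is invertible, put
$$
T_M(t)=(L_{21}t+L_{22})^{-1}(L_{11}t+L_{12})\in M_2(R[[t]]).
$$

\begin{corollary} Let $M\in M_4(R)$ be admissible, and suppose that $T_M$ and $T_{J^2M}$ are defined. Then there is $S\in GL_2(R)$ such that
$$
T_{J^2M}(t)=V(t)\,T_M(t)\,V(t)^{-1},\qquad V(t)=S\,(L_{21}t+L_{22}).
$$
In particular, for each $k\ge1$ the coefficients of ${\rm tr}\,T_M(t)^k$, taken in $R/[R,R]$, are preserved by $J^2$.
\end{corollary}

\begin{proof} Put $L'=(L^{-1})^\sharp$. In block form, the identity
$$
\begin{pmatrix}1&-t\end{pmatrix}L^{-1}\cdot L\begin{pmatrix}t\\1\end{pmatrix}=0
$$
reads
$$
(L'_{21}t+L'_{22})(L_{11}t+L_{12})=(L'_{11}t+L'_{12})(L_{21}t+L_{22}).
$$
By Theorem~\ref{main1}(b), $L(J^2M)=GL'G'$ for some $G,G'\in GL_2(R)$. Therefore
$$
T_{J^2M}(t)=G'^{-1}(L_{11}t+L_{12})(L_{21}t+L_{22})^{-1}G',
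$$
which is the required formula with $S=G'^{-1}$.
\end{proof}

\end{document}
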